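\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gr}{\operatorname{gr}}

\title{A short proof of Pardon's theorem\\ on the Lee filtration of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Pardon's theorem on the link concordance invariant from Lee homology directly from the definition of the Lee complex. We do not use Reidemeister invariance of Khovanov or Lee homology, and we construct no homotopy equivalences for Reidemeister moves. Each move is traded for saddles and for births and deaths of small unlink diagrams, and each such diagram needs only one explicit cycle. For the third move the cycle comes from the identity $\omega\wedge\omega=0$. Independence of the diagram is then a special case of concordance invariance.
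\end{abstract}

\section{Introduction}

Links are nonempty and oriented, cobordisms are smooth surfaces in $\mathbb R^3\times[0,1]$, and coefficients are rational. A cobordism $\Sigma$ from $L_1$ to $L_2$ is \emph{component-preserving} if both maps $H_0(L_i)\to H_0(\Sigma)$ are isomorphisms. We write $|L|$ for the number of components of $L$, $\bar L$ for its mirror image, and $\lk(o)$ for the sum of its pairwise linking numbers in an orientation $o$.

Let $H(D)$ be the Lee homology of a diagram $D$ of $L$, with its descending filtration $\F$. Put
\[
d_L(h,s)=\dim \F^sH^h(D)/\F^{s+1}H^h(D).
\]

\begin{theorem}[Pardon {\cite[Theorem 1.2]{Pardon}}]\label{main}
The function $d_L$ does not depend on $D$, and it has the following properties.
\begin{enumerate}
\item[(1)] Let $o$ be the orientation of $L$. The sum $\sum_{s\equiv |L|+j \bmod 4}d_L(h,s)$ is zero for odd $j$. For even $j$ it is half the number of orientations $o_1$ with $\lk(o_1)-\lk(o)=-h$.
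\item[(2)] $d_{L_1\sqcup L_2}=d_{L_1}*d_{L_2}$ (convolution).
\item[(3)] $d_{\bar L}(h,s)=d_L(-h,-s)$.
\item[(4)] If $\Sigma$ is a component-preserving oriented cobordism from $L_1$ to $L_2$, then for all $h,t$,
\[
\sum_{s\ge t}d_{L_1}(h,s)\le\sum_{s\ge t+\chi(\Sigma)}d_{L_2}(h,s).
\]
\item[(5)] $d_L$ is a link concordance invariant.
\item[(6)] $d_{(L,o)}(h+\lk(o),s+3\lk(o))$ is independent of $o$.
\end{enumerate}
\end{theorem}

A link is \emph{$\Kh$-thin} if its Khovanov homology is supported on two diagonals $q=q_0+2h\pm1$. Quasi-alternating links are $\Kh$-thin \cite{MO}.

\begin{corollary}[Pardon {\cite[Corollary 1.3]{Pardon}}]\label{cor}
A component-preserving orientable cobordism from a $\Kh$-thin link $L$ to a split link $M=M_1\sqcup\dots\sqcup M_m$ has genus at least $\lfloor m/2\rfloor$.
\end{corollary}

\paragraph{Previous proofs.}
The substance of Theorem~\ref{main} lies in independence of the diagram and in (4). Pardon deduces these from the work of Lee \cite{Lee} and Rasmussen \cite{Ras}, as does Cavallo's later account \cite{Cav}. In full, the argument has four steps.
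\begin{enumerate}
\item[(A)] Show that $H(D)$ has a basis indexed by orientations \cite{Lee}. Short proofs are due to Wehrli \cite{Weh} and to Bar-Natan and Morrison \cite{BNM}.
\item[(B)] Construct a filtered equivalence of complexes for each Reidemeister move \cite{Kho,Lee,Ras}. The most economical treatments I know use Bar-Natan's tangle complexes, with delooping and Gaussian elimination \cite{BN,BNfast}.
\item[(C)] Show that these equivalences preserve the basis up to nonzero scalars. This is done move by move in \cite[\S6]{Ras}, and diagrammatically in \cite{SS,KS}. One can also exploit the locality of the maps in (B) and decompose by colourings, as in \cite{ETW,MWW}.
\item[(D)] Follow the basis through births, saddles and deaths \cite[\S4]{Ras}.
\end{enumerate}
Friedl and Powell \cite{FP} generalized Corollary~\ref{cor} using the Alexander module. Their argument does not concern $d_L$.

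\paragraph{What is new.}
We remove steps (B) and (C). They are replaced by one observation about diagrams (Lemma~\ref{movie}) and a short list of explicit cycles (Lemma~\ref{cycles}), only one of which takes any checking. The only maps between different diagrams that we use are the saddle map, tensoring with a listed cycle, and pairing with a listed cycle. All orientations are treated at once. To my knowledge every earlier proof, even for knots, passes through (B).

We keep Wehrli's argument for (A), Rasmussen's idea for (D), and the usual formal arguments for (1)--(3) and (6), and we give all of them in full. Trading a map of tangles for a homology class of a closed diagram is a familiar duality (see \cite{CMW}), and top-degree classes of unlink diagrams are used in \cite{Sal}. Those works rely on Reidemeister invariance.

Beyond the definition of the complex, we assume only Artin's presentation of the braid group $B_3$ and the standard description of a cobordism by Reidemeister and Morse moves. We do not prove that cobordism maps are independent of that description, since Theorem~\ref{main} neither asserts nor needs this.

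\section{The Lee complex}

A \emph{colouring} of a collection $E$ of $k$ disjoint circles in the plane assigns $\pm1$ to each circle. The functions on colourings form the algebra
\[
A(E)=\Q[x_1,\dots,x_k]/(x_i^2-1).
\]
A \emph{saddle} replaces two arcs $)($ in a disc by $\asymp$. If it merges circles $i$ and $j$, it acts on $A(E)$ by setting $x_i=x_j$. If it splits a circle with variable $x$ into circles $i$ and $j$, it acts by $f(x)\mapsto\frac12(x_i+x_j)f(x_i)$. With $\mathbf v_+=1$ and $\mathbf v_-=x/2$ this is Lee's Frobenius algebra in Pardon's normalization. In particular, disjoint saddles commute. The formulas show:
\begin{quote}
(S) A saddle kills the indicator function of a colouring if its two arcs have different colours. Otherwise it sends it to $\pm$ the indicator function of the inherited colouring.
\end{quote}

Let $D$ be a diagram with $n_+$ positive and $n_-$ negative crossings. A \emph{state} is a set $v$ of crossings. The resolution $D_v$ has the $1$-smoothing at the crossings in $v$ and the $0$-smoothing elsewhere, and it consists of $k(v)$ circles. The $0$-smoothing of a positive crossing is the oriented one. Take an exterior variable $\xi_i$ for each crossing, and let $\xi_v$ be the product of those in $v$. The Lee complex is
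\[
C(D)=\bigoplus_v \xi_v\,A(D_v),\qquad \partial(\xi_vf)=\sum_{i\notin v}\xi_i\xi_v\,S_if,
\]
where $S_i$ is the saddle at crossing $i$. Its homology is $H(D)$. The monomial $\xi_v\prod_{i\in I}x_i$ has bidegree $(h,q)$, where
\begin{equation}\label{grading}
h=|v|-n_-,\qquad q=k(v)-2|I|+|v|+n_+-2n_-.
\end{equation}
Each term of a saddle map changes $k-2|I|$ by $-1$ or $3$, so each term of $\partial$ changes $q$ by $0$ or $4$. Thus the monomials with $q\ge s$ span a subcomplex $\F^sC(D)$, and $\F^sH(D)$ is the image of its homology. The associated graded complex $\gr C(D)$ is Khovanov's complex.

\paragraph{Unions and mirrors.}
By construction $C(D\sqcup D')=C(D)\otimes C(D')$, and bidegrees add. The mirror $\bar D$, obtained by switching all crossings, has $\bar D_{v^c}=D_v$. Pair $\xi_vf\in C(D)$ with $\xi_{v^c}g\in C(\bar D)$ by
\begin{equation}\label{pairing}
\langle \xi_vf,\xi_{v^c}g\rangle=\pm\sum_{c\in\{\pm1\}^k}f(c)g(c)\,c_1\cdots c_k,
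\end{equation}
using the sign of $\xi_v\xi_{v^c}$. Other pairs of states pair to zero. Merging and splitting are adjoint, because for $f$ on two circles and $g$ on one, both pairings give $\sum_{c=\pm1}c\,f(c,c)g(c)$. So $\partial$ is adjoint to $\pm\partial$. A monomial pairs nontrivially with just one monomial, the complementary one, which by \eqref{grading} has the opposite bidegree. Hence $C(\bar D)$ is the filtered dual of $C(D)$.

\paragraph{Lee's basis.}
The indicator functions of \emph{coloured states} (states with a colouring of their circles) also form a basis of $C(D)$. Call a coloured state \emph{proper} if at every crossing the two arcs have different colours.

Shade the regions of $D$ as a checkerboard, with the unbounded region white. Given an orientation $o$ of $D$, colour an edge $+1$ if it has black on its left, and $-1$ otherwise. The boundary orientation of the black regions points alternately in and out around a crossing. So an edge colouring comes from an orientation exactly when opposite edges at each crossing have opposite colours. This is also the condition for it to come from a proper coloured state, which is then unique. Thus proper coloured states $e_o$ correspond bijectively to orientations $o$, and $e_o$ lies over the oriented resolution of $o$. Write $z(o)$ for the coefficient of $e_o$ in a chain $z$.

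\begin{lemma}[Lee; proof by Wehrli]\label{basis}
The classes $[e_o]$ form a basis of $H(D)$, and $[z]=\sum_o z(o)[e_o]$ for every cycle $z$.
\end{lemma}

\begin{proof}
By (S), $\partial$ preserves the colouring that a coloured state induces on the edges of $D$. So $C(D)$ is a direct sum of subcomplexes indexed by these edge colourings. If the four edges at some crossing $i$ have the same colour, then by (S) the summand is the cone of the isomorphism $S_i$, and so is acyclic. The remaining summands are the lines $\Q e_o$.
\end{proof}

\section{Movies without Reidemeister moves}

In this section diagrams are unoriented. A \emph{relator} is one of the following tangles on $r$ strands, or its mirror:
\[
\text{a kink}\ \ (r=1),\qquad \sigma_1\sigma_1^{-1}\ \ (r=2),\qquad
\rho=\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}\ \ (r=3).
\]
An \emph{atom} is a crossingless circle or the closure of a relator. The closure of an $r$-strand relator is a diagram of the $r$-component unlink.

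A \emph{movie} is a sequence of diagrams in which each step is a planar isotopy, a saddle, or the birth or death of an atom in a disc disjoint from the rest of the diagram. Its \emph{trace} is the abstract surface swept out by the links, with a band for each saddle and a disc for each component of an atom that is born or dies.

\begin{lemma}\label{movie}
Every cobordism $\Sigma$ between links with diagrams $D$ and $D'$ is homeomorphic, relative to its boundary, to the trace of a movie from $D$ to $D'$.
\end{lemma}

\begin{proof}
By general position, $\Sigma$ is described by planar isotopies, saddles, births and deaths of circles, and Reidemeister moves (see \cite[\S4.1]{Ras}). It suffices to replace each Reidemeister move by a movie whose trace is a product.

The first and second moves insert or delete a relator. Any version of the third move replaces a braid word by another word for the same element of $B_3=\langle\sigma_1,\sigma_2\mid\rho\rangle$. It is therefore a sequence of insertions and deletions of $\rho$ and $\sigma_i^{\pm1}\sigma_i^{\mp1}$.

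To insert a relator $T$ into $r$ parallel strands, give birth to its closure beside them, with the $r$ closing arcs facing the strands. Then join the strands to the closing arcs by $r$ saddles, nearest pair first. In the picture a thick line stands for $r$ parallel strands.
\begin{center}
\begin{tikzpicture}[scale=.55,very thick,tangle/.style={draw,thin,fill=white}]
\draw (0,-1.5)--(0,1.5);
\draw[->,thin] (.8,0)--node[above]{\small birth}(3,0);
\draw (3.8,-1.5)--(3.8,1.5);
\draw[rounded corners=5pt] (4.6,-1.1) rectangle (6.2,1.1);
\node[tangle] at (6.2,0){$T$};
\draw[->,thin] (7.4,0)--node[above]{\small $r$ saddles}(10.4,0);
\draw[rounded corners=5pt] (11.2,-1.5)--(11.2,-.25)--(12,-.25)--(12,-1.1)--(13.6,-1.1)--(13.6,1.1)--(12,1.1)--(12,.25)--(11.2,.25)--(11.2,1.5);
\node[tangle] at (13.6,0){$T$};
\node at (15.2,0){$=$};
\draw (16.8,-1.5)--(16.8,1.5);
\node[tangle] at (16.8,0){$T$};
\end{tikzpicture}
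\end{center}
Each component of the atom contains exactly one closing arc. So each of the $r$ new discs is attached by exactly one band, and the trace is a product. To delete $T$, run this movie backwards.
\end{proof}

\section{One cycle for each atom}

The linking numbers of an atom vanish, so its numbers $n_\pm$ and its bidegrees do not depend on its orientation.

\begin{lemma}\label{cycles}
Every atom $U$ with $r$ components has a cycle $z_U\in C(U)$, homogeneous of bidegree $(0,r)$, with $z_U(o)=\pm1$ for every orientation $o$.
\end{lemma}

\begin{proof}
Below, $\xi_v$ stands for $\xi_v$ times the constant function $1$. This function has coefficient $1$ on every colouring of $U_v$, and a merge sends it to the constant function $1$. All bidegrees are read off from \eqref{grading}.

\smallskip\noindent\emph{No crossings.} Take $z=1$.

\smallskip\noindent\emph{One crossing.} The oriented resolution has two circles, and its proper colourings are those with $x_1=-x_2$. If the crossing is negative, take $z=\xi_1$. If it is positive, take $z=\frac12(x_1-x_2)$, which the merge kills.

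\smallskip\noindent\emph{Two crossings.} Here $n_\pm=1$, so every oriented resolution is one of the states $\{1\}$ and $\{2\}$. These have two circles each, and $\{1,2\}$ has one. Take $z=\xi_1+\xi_2$. Then $\partial z=\xi_2\xi_1+\xi_1\xi_2=0$.

\smallskip\noindent\emph{Six crossings.} Here $n_\pm=3$. Let $U$ be the closure of $\rho$, and name its crossings $1,a,2,3,b,4$ in the order of the letters of $\rho$. Form the checkerboard graph whose vertices are the region to the left of the first strand and the three regions between the second and third strands. Its edges are the crossings. It is a wheel with three spokes, that is, a tetrahedron $K_4$, with faces
\[
a12,\qquad b23,\qquad a34,\qquad b41.
\]
The $0$-smoothing joins two vertex regions exactly at the letters $\sigma_2$ and $\sigma_1^{-1}$, which are the opposite edges $a$ and $b$. So $U_v$ is the boundary of a regular neighbourhood of the spanning subgraph $G_v$ whose edge set is the symmetric difference $v\mathbin\triangle\{a,b\}$. This gives the following numbers of circles.
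\[
\begin{array}{c|cccccc}
\text{edges of }G_v&\text{one}&\text{two}&\text{a triangle}&\text{four}&\text{five}&\text{six}\\\hline
k(v)&3&2&3&2&3&4
\end{array}
\]
The mirror of $U$ has the same description in terms of the dual tetrahedron, after renumbering $1,\dots,4$. So what follows covers it too.

Put $\omega=\xi_a+\xi_b+\xi_1+\xi_2+\xi_3+\xi_4$, abbreviate $\xi_i\xi_j\xi_l$ to $\xi_{ijl}$, and take
\begin{align*}
z&=\omega\,\bigl(\xi_1(\xi_2+\xi_a)+\xi_3(\xi_4+\xi_a)\bigr)\\
&=(\xi_{b12}+\xi_{a23}+\xi_{b34}+\xi_{a41})+(\xi_{ab1}+\xi_{ab3})+(\xi_{234}+\xi_{134}+\xi_{124}+\xi_{123}).
\end{align*}
In the three brackets, $G_v$ has respectively a triangle, one edge and five edges. So every term has three circles and bidegree $(0,3)$.

We check that $\partial z=0$ at each state $w$ with $|w|=4$. If $w\ne\{1,2,3,4\}$, then $G_w$ has two or four edges, so $k(w)=2$. Every saddle from a term of $z$ to $w$ is then a merge. Hence the $w$-component of $\partial z$ equals that of $\omega z$, which is zero because $\omega^2=0$. If $w=\{1,2,3,4\}$, the circles are the four faces; call their variables $x_{12},x_{23},x_{34},x_{41}$. The four saddles are splits, and the coefficient of $\xi_1\xi_2\xi_3\xi_4$ in $\partial z$ is
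\[
\tfrac12\bigl((x_{41}+x_{12})-(x_{12}+x_{23})+(x_{23}+x_{34})-(x_{34}+x_{41})\bigr)=0.
\]

Finally, suppose the edges of $G_v$ form a triangle. One circle of $U_v$ separates the other two, and every crossing joins it to one of them. So $U_v$ has two proper colourings. The four triangles thus account for all $2^3$ proper coloured states, and each triangle occurs in $z$ with coefficient $\pm1$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

\begin{proposition}\label{map}
Let $\Sigma$ be an oriented cobordism between links with diagrams $D$ and $D'$. There is a linear map $\Phi\colon H(D)\to H(D')$ such that $\Phi(\F^sH^h(D))\subset\F^{s+\chi(\Sigma)}H^h(D')$ and
\[
\Phi[e_o]=\sum_{O}\pm[e_{O|D'}],
\]
where $O$ runs over the orientations of $\Sigma$ that extend $o$.
\end{proposition}

\begin{proof}
The conclusion is preserved by composition: $\chi$ is additive, and an orientation of a composite is a pair of orientations that agree in the middle. By Lemma~\ref{movie} it therefore suffices to treat one step of a movie. The given orientation of $\Sigma$ orients all the diagrams and so fixes their gradings. A planar isotopy does not change the complex.

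\smallskip\noindent\emph{Saddle} ($\chi=-1$). Apply the saddle map in every state. This is a chain map which preserves $h$ and lowers $q$ by at most $1$. The two arcs face each other across one region, so they have the same colour in $e_o$ exactly when they are antiparallel, that is, when $o$ extends over the saddle. Now (S) gives the formula.

\smallskip\noindent\emph{Birth of an atom $U$ with $r$ components} ($\chi=r$). Use $f\mapsto f\otimes z_U$, a chain map of bidegree $(0,r)$. By Lemmas~\ref{basis} and~\ref{cycles} it sends $[e_o]$ to $\sum_u\pm[e_o\otimes e_u]$, summed over the orientations $u$ of $U$. The $e_o\otimes e_u$ are exactly the generators for the orientations of $D\sqcup U$ that extend $o$.

\smallskip\noindent\emph{Death of $U$} ($\chi=r$). Use $f\otimes g\mapsto\langle g,z_{\bar U}\rangle f$. This is a chain map because $z_{\bar U}$ is a cycle. It has bidegree $(0,r)$ because $z_{\bar U}$ pairs only with monomials of bidegree $(0,-r)$. By \eqref{pairing}, $\langle e_u,z_{\bar U}\rangle=\pm z_{\bar U}(u)=\pm1$, so $e_o\otimes e_u\mapsto\pm e_o$.
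\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Parts (4), (5), and independence of the diagram.} If $\Sigma$ is component-preserving, each orientation of either end extends uniquely over $\Sigma$. So $\Phi$ is a signed permutation matrix in Lee's bases, hence an isomorphism. Therefore
\[
\dim\F^tH^h(D)\le\dim\F^{t+\chi(\Sigma)}H^h(D').
\]
This is (4), for any diagrams of the two links. A concordance has $\chi=0$, and applying the inequality in both directions gives equality. This proves (5). The concordance traced by an isotopy shows that $d_L$ does not depend on the diagram.

\smallskip\noindent\emph{Part (6).} The signs of self-crossings do not depend on the orientation, so neither does $n_+-n_--2\lk(o)$. Nor does $n_++n_-$. Hence $n_-(o)+\lk(o)$ is independent of $o$. By \eqref{grading}, so are the gradings $h-\lk(o)$ and $q-3\lk(o)$.

\smallskip\noindent\emph{Part (1).} The generator $e_{o_1}$ has degree $h=n_-(o_1)-n_-(o)=\lk(o)-\lk(o_1)$. So $\dim H^h(D)$ is the number of orientations in the statement. Since $\partial$ preserves $q$ modulo $4$, the filtered space $H^h(D)$ is a direct sum of pieces $H^h_i$ for $i\in\mathbb Z/4$, and $\dim H^h_i=\sum_{s\equiv i}d_L(h,s)$.

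The parity of $q$ is that of $k(v)+|v|+n_+$, which does not depend on $v$. For the oriented resolution this number is $k(v)+n_-+n_+$. It is congruent to $|L|$ modulo $2$, because each oriented smoothing changes the number of components by one. So $H^h_i=0$ unless $i\equiv|L|\pmod 2$.

Multiplication by the variable of the circle through a fixed edge is an involution of $C(D)$. It is a chain map, since $\partial$ preserves edge colourings, and it changes $q$ by $2$ modulo $4$. So $H^h_i\cong H^h_{i+2}$, which proves (1).

\smallskip\noindent\emph{Parts (2) and (3).} A subspace of a finite-dimensional filtered space has a complement for which the direct sum is filtered: take a basis of the quotient adapted to its filtration, and lift each vector to the same level. Apply this to the boundaries inside the cycles, and to the cycles inside $C^h(D)$. We obtain a splitting of filtered complexes
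\begin{equation}\label{split}
C(D)\cong H(D)\oplus(\text{an acyclic complex}).
\end{equation}
Tensor products and duals preserve such splittings. Thus $H(D\sqcup D')\cong H(D)\otimes H(D')$ and $H(\bar D)\cong H(D)^*$ as graded filtered spaces, which gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We follow Pardon. Orient the cobordism and let $g$ be its genus, so that $\chi=-2g$. By \eqref{split}, $\gr H(D)$ is a summand of the Khovanov homology of $D$. So $d_L(0,\cdot)$ is supported in $\{q_0-1,q_0+1\}$. The isomorphisms $\Phi$ in the two directions lower the filtration by at most $2g$, so $d_M(0,\cdot)$ is supported in $[q_0-1-2g,\,q_0+1+2g]$.

By (1), the support of each $d_{M_i}(0,\cdot)$ has diameter at least $2$. By (2), the support of $d_M(0,\cdot)$ has diameter at least $2m$. Hence $2m\le 2+4g$, which gives $g\ge\lfloor m/2\rfloor$.
\end{proof}

\end{document}
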